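\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\p}[1]{\mathbb{P}\left( #1 \right)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A sharp Gaussian tail bound for Lee--Yang random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the tail of every random variable with the Lee--Yang property is at most $3.178..$ times the tail of the Gaussian with the same variance, and that this constant is optimal. This extends the Bentkus--Dzindzalieta inequality from independent signs to ferromagnets at arbitrary temperature, with no loss in the constant. Far in the tail the constant improves to $1+O(t^{-2})$, and to $1$ for unimodal variables.
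\end{abstract}

\maketitle

\section{Introduction}

Many concentration inequalities come from a bound on the moment generating function. If $\E e^{\lambda X}\le e^{\lambda^2/2}$ for all real $\lambda$, then $\p{X\ge t}\le e^{-t^2/2}$, Hoeffding's inequality \cite{H63} being the model case. Such a bound exceeds the tail
\[
Q(t)=\p{G\ge t}
\]
of a standard Gaussian variable $G$ by a factor of order $t$. For weighted sums $X=\sum a_j\varepsilon_j$ of independent random signs with $\sum a_j^2=1$, Efron \cite{Ef} suggested that this factor can be removed, that is,
\begin{equation}\label{eq:efron}
\p{X\ge t}\le C\,Q(t),\qquad t>0.
\end{equation}
Pinelis \cite{P94} proved \eqref{eq:efron}, and Bobkov, G\"otze and Houdr\'e \cite{BGH} gave a proof by induction. Bentkus and Dzindzalieta \cite{BD} showed that the best constant is
\[
c_*=\frac{1}{4Q(\sqrt2)}=3.178655..,
\]
as conjectured in \cite{B}. Pinelis \cite{P12} showed that one can also take $C=1+O(1/t)$. He, Tkocz and Wyczesany \cite{HTW} established \eqref{eq:efron} for normalised sums of independent uniform variables, with the sharp constant $1.345..$, and conjectured that $C=1$ suffices there for large $t$. These results, and their versions for martingales, depend on adding the summands one at a time.

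In this paper we show that \eqref{eq:efron}, together with its sharp constant, follows from the location of the zeros of the moment generating function alone. Following Newman \cite{N75}, a random variable $X$ is of \emph{type $\sL$}, or has the Lee--Yang property, if $M(z)=\E e^{zX}$ is even, satisfies $|M(z)|\le Ae^{A|z|^2}$ on $\mathbb C$ for some $A$, and has only purely imaginary zeros. Sums of independent signs and sums of independent symmetric uniform variables are of type $\sL$. So are many variables which are not sums of independent terms, above all the magnetisations of Ising and $\varphi^4$ ferromagnets \cite{LY,SG,N74}.

Newman \cite{N75} proved that a type $\sL$ variable of variance one satisfies $M(\lambda)\le e^{\lambda^2/2}$ and $\E X^{2k}\le \E G^{2k}$. Havrilla, Nayar and Tkocz \cite{HNT} found the sharp comparison between any two even moments; see also \cite{BCG}. These inequalities give tail bounds of order $e^{-t^2/2}$. Normal approximation theorems based on zeros \cite{LPRS,MS} need a large zero-free region, which is not available at or below a critical temperature. To our knowledge, \eqref{eq:efron} was not known for this class with any constant. Our main result gives the optimal one.

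\begin{theorem}\label{thm:main}
Let $X$ be of type $\sL$ with variance $\sigma^2>0$. For every $t>0$,
\begin{equation}\label{eq:main}
\p{X\ge t}\le c_*\,\p{\sigma G\ge t}.
\end{equation}
Equality holds if and only if $t=\sigma\sqrt2$ and $X$ has the law of $\sigma(\varepsilon_1+\varepsilon_2)/\sqrt2$.
\end{theorem}

Newman's form of the Lee--Yang theorem \cite{N74,N75} says that the sum in the next statement is of type $\sL$, so the statement follows at once.

\begin{corollary}\label{cor:ferro}
Let $\mu_1,\dots,\mu_n$ be distributions of type $\sL$ with $\int e^{cx^2}\dd\mu_j<\infty$ for all $c$, for instance the laws of random signs. Let $(X_1,\dots,X_n)$ have distribution proportional to
\[
\exp\Big(\sum_{j,k}J_{jk}x_jx_k\Big)\dd\mu_1(x_1)\cdots\dd\mu_n(x_n),\qquad J_{jk}\ge0.
\]
If $a_1,\dots,a_n\ge0$ and $\sum_{j,k}a_ja_k\E X_jX_k=1$, then $\p{\sum a_jX_j\ge t}\le c_*Q(t)$ for all $t>0$.
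\end{corollary}

There is no restriction on the graph or on the strength of the interaction. The case of signs with $J=0$ is the theorem of \cite{BD}, which we do not use. Our second result shows that the Gaussian bound becomes exact far in the tail, uniformly over the class.

\begin{theorem}\label{thm:far}
There is a universal constant $C$ such that every type $\sL$ variable $X$ of variance one satisfies
\[
\p{X\ge t}\le\Big(1+\frac{C}{t^2}\Big)Q(t),\qquad t>0.
\]
If $X$ is also unimodal, then $\p{X\ge t}\le Q(t)$ for all $t\ge C$.
\end{theorem}

The second part gives the constant-one bound conjectured in \cite{HTW} for all unimodal variables of type $\sL$, although not with the threshold conjectured there for uniforms.

\section{Proofs}

\subsection{Overview}
Throughout, $X$ is of type $\sL$ and $\E X^2=1$. By Hadamard's theorem (see \cite[Proposition 2]{N75}),
\begin{equation}\label{eq:had}
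M(z)=e^{bz^2}\prod_j(1+w_jz^2),\qquad b\ge0,\quad w_j>0,\quad b+\sum_jw_j=\tfrac12,
\end{equation}
where the product may be empty, finite or infinite. The factors $1+w_jz^2$ are not moment generating functions, so an induction as in \cite{BGH,BD,HTW} is not available. Instead, we majorise the indicator of the tail by functions whose expectation can be read off from \eqref{eq:had}.

For $t\le2.05$ we use the characteristic function up to its first zero, and then polynomial majorants of Chebyshev--Markov type. For $t\ge2.05$ we use a dichotomy. If the exponential Markov inequality does not already give \eqref{eq:main}, then the $w_j$ are small on average. This forces the characteristic function of an exponential tilt of $X$ to be small on a long interval, and a band-limited majorant then recovers the missing factor. Tilting for this purpose goes back to Cram\'er; see also \cite{Tal}.

All numerical inputs below are values of $Q$, or of elementary functions, at explicit points.

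\subsection{Approach for small $t$}
Put $T(t)=2c_*Q(t)$. By symmetry, \eqref{eq:main} reads $\p{|X|\ge t}\le T(t)$. We have $T(\sqrt2)=\frac12$ and
\begin{equation}\label{eq:Tvalues}
T(1)>1,\qquad T(1.6)>0.348,\qquad T(1.87)>0.1954,\qquad T(2.05)>0.1283.
\end{equation}
Chebyshev's inequality suffices for $t\le\sqrt2$, as in \cite{BD}. Just above $\sqrt2$, its extremisers have characteristic functions with a positive local minimum, and \eqref{eq:had} forbids this. A quantitative version of this observation gives the following.

\begin{lemma}\label{lm:zero}
If $\sqrt2<t\le1.6$, then $\p{|X|\ge t}<T(t)$.
\end{lemma}

For a polynomial $g(y)=\sum_k\gamma_ky^k$, define
\[
g^*(v)=\sum_k\gamma_k\,(2k-1)!!\prod_{j=0}^{k-1}(1-jv),\qquad (-1)!!=1.
\]
The next lemma reduces the sequence $(w_j)$ to one parameter. It applies to the zeros of $M$ the equalisation argument that Hoeffding \cite{H56} used for success probabilities.

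\begin{lemma}\label{lm:equal}
For every real polynomial $g$, we have $\E g(X^2)\le\max_{[0,1]}g^*$.
\end{lemma}

\begin{lemma}\label{lm:poly}
For every $1.6\le t\le2.05$ there is a polynomial $g$, nonnegative on $[0,\infty)$, such that
$\max_{[0,1]}g^*<T(t)\min_{y\ge t^2}g(y)$.
\end{lemma}

\subsection{Approach for large $t$}
Fix $t$ and set
\[
\tau=t^2,\qquad x_j=w_j\tau,\qquad \delta(x)=x-\log(1+x),\qquad \Delta_\ell=\sum_j\delta(\ell^2x_j).
\]
By \eqref{eq:had}, $M(\ell t)=\exp(\ell^2\tau/2-\Delta_\ell)$. Markov's inequality therefore gives
\begin{equation}\label{eq:chernoff}
\p{X\ge t}\le\exp\big(-(\ell-\ell^2/2)\tau-\Delta_\ell\big),\qquad \ell>0.
\end{equation}
Let $Y=t(X-t)$. For real $s$, with the principal branch of the logarithm in $\delta$,
\begin{equation}\label{eq:u}
u(s):=e^{\tau/2}\,\E e^{(1+is)Y}=\exp\Big(-\frac{\tau s^2}{2}-\sum_j\delta\big(x_j(1+is)^2\big)\Big).
\end{equation}
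Write $\widehat H(s)=\int H(y)e^{-isy}\dd y$. If $H$ is continuous and integrable and $\widehat H$ has compact support, Fourier inversion gives
\begin{equation}\label{eq:fourier}
\E e^YH(Y)=\frac{e^{-\tau/2}}{2\pi}\int\widehat H(s)u(s)\,\dd s.
\end{equation}
The key point is that the quantities $\Delta_\ell$ in \eqref{eq:chernoff} also control $u$.

\begin{lemma}\label{lm:u}
For $1\le\ell\le\sqrt{5/2}$ and all real $s$,
\begin{equation}\label{eq:ugen}
|u(s)|\le\exp\big(-\tau s^2/2+(s^4+6s^2-1)\,\ell^{-4}\Delta_\ell\big).
\end{equation}
Moreover,
\begin{equation}\label{eq:u012}
\begin{gathered}
u(0)\le\min\big\{e^{-\Delta_2/16},\,e^{\tau/100-\Delta_2/10}\big\},\\
|u(1)|\le e^{-\tau/2+0.386\Delta_2},\qquad |u(2)|\le e^{-2\tau+2.66\Delta_2}.
\end{gathered}
\end{equation}
\end{lemma}

For $S>0$, let $h=2\pi/S$, $r=e^{-h}$ and
\[
F_S(y)=\frac{4\sin^2(Sy/2)}{S^2}\sum_{k=0}^\infty r^k\Big(\frac1{(y-kh)^2}-\frac1{y-kh}+\frac1y\Big).
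\]
This is an entire function which is $O(y^{-2})$ on $\R$. It is the extremal majorant of the truncated exponential found by Graham and Vaaler \cite{GV} (see also \cite{CL}), who proved that
\begin{equation}\label{eq:GV}
F_S(y)\ge e^{-y}\1_{\{y\ge0\}},\qquad y\in\R.
\end{equation}
In particular, $\p{X\ge t}\le\E e^YF_S(Y)$.

\begin{lemma}\label{lm:F}
The function $\widehat F_S$ vanishes outside $(-S,S)$, and $\widehat F_S(0)=h/(1-r)$. Moreover,
\[
\frac{\widehat F_3(0)}{2\pi}<0.3802,\qquad \frac{|\widehat F_3(1)|}{\pi}<0.4441,\qquad \frac{|\widehat F_3(2)|}{\pi}<0.1882,
\]
and $|\widehat F_{2.3}(s)|/\pi\le\frac{2.2}{2.3}\big(1-\frac{s}{2.3}\big)$ for $0\le s\le2.3$.
\end{lemma}

It remains to compare the resulting bounds with the Gaussian tail. Put $\Lambda(\tau)=-\log(c_*Q(\sqrt\tau))$.

\begin{lemma}\label{lm:num}
\emph{(a)} If $2.05\le t\le3$ and $0\le\Theta\le\Lambda(\tau)$, then
\begin{multline*}
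0.3802\min\big\{e^{-\Theta/16},e^{\tau/100-\Theta/10}\big\}+0.4441e^{-\tau/2+0.386\Theta}\\
+0.1882e^{-2\tau+2.66\Theta}<c_*Q(t)e^{\tau/2}.
\end{multline*}
\emph{(b)} If $t\ge3$, then $\Lambda(\tau)\le0.606\tau$, and for $0\le W\le0.044\tau$,
\[
\frac{2.2}{2.3}\int_0^{2.3}\Big(1-\frac s{2.3}\Big)e^{-\tau s^2/2+(s^4+6s^2-1)W}\dd s<c_*Q(t)e^{\tau/2}.
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}
By scaling, we may take $\sigma=1$. For $t\le1$ we have $T(t)>1$. The function $t^2T(t)$ is log-concave, exceeds $1$ at $t=1$ and equals $1$ at $t=\sqrt2$. Hence $\p{|X|\ge t}\le t^{-2}\le T(t)$ on $[1,\sqrt2]$, and the second inequality is strict unless $t=\sqrt2$. At that point, equality in Chebyshev's inequality means that $X$ takes only the values $0,\pm\sqrt2$. Its law is then that of $(\varepsilon_1+\varepsilon_2)/\sqrt2$, which does give equality.

We show that \eqref{eq:main} is strict for $t>\sqrt2$. For $t\le1.6$ this is Lemma \ref{lm:zero}. For $1.6\le t\le2.05$, Lemmas \ref{lm:equal} and \ref{lm:poly} give
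\[
\p{|X|\ge t}\le\frac{\E g(X^2)}{\min_{y\ge t^2}g(y)}<T(t).
\]
Let $t\ge2.05$, and suppose for contradiction that $\p{X\ge t}\ge c_*Q(t)=e^{-\Lambda(\tau)}$.

If $t\le3$, then \eqref{eq:chernoff} with $\ell=2$ yields $\Delta_2\le\Lambda(\tau)$. Since $F_3\ge0$, Poisson summation gives
\[
F_3(y)\le\sum_{m\in\mathbb Z}F_3(y+2\pi m)=\frac1{2\pi}\sum_{|k|\le2}\widehat F_3(k)e^{iky}.
\]
Both $|\widehat F_3|$ and $|u|$ are even, so \eqref{eq:GV}, \eqref{eq:u} and Lemma \ref{lm:F} show that
\[
e^{\tau/2}\,\p{X\ge t}\le0.3802\,u(0)+0.4441\,|u(1)|+0.1882\,|u(2)|.
\]
By \eqref{eq:u012} and Lemma \ref{lm:num}(a), the right hand side is less than $c_*Q(t)e^{\tau/2}$, a contradiction.

If $t\ge3$, take $\ell=\sqrt{5/2}$, so that $\ell-\ell^2/2>0.331$. Then \eqref{eq:chernoff} gives
\[
W:=\ell^{-4}\Delta_\ell\le\frac{0.606-0.331}{6.25}\,\tau=0.044\tau.
\]
Apply \eqref{eq:fourier} to $F_{2.3}$. By \eqref{eq:ugen} and Lemma \ref{lm:F}, $e^{\tau/2}\,\p{X\ge t}$ is at most the left hand side in Lemma \ref{lm:num}(b), which is again a contradiction. \hfill$\square$

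\subsection{Proof of Theorem \ref{thm:far}}
Here $C$ denotes universal constants which may change from line to line, and $\phi$ is the density of $G$. By Theorem \ref{thm:main}, we may assume that $t$ exceeds a large universal constant. Then $Q(t)\ge e^{-\tau/2}/(3t)$ and $\phi(t)/t\le2Q(t)$.

Let $D=\Delta_1$. If $D=0$, then $X$ is Gaussian. If $D\ge\log(3t)$, then \eqref{eq:chernoff} gives $\p{X\ge t}\le Q(t)$. So assume $0<D<\log(3t)$, and put $S=t/(4\sqrt D)$, which is large.

Write $u(s)=e^{-\tau s^2/2}V(s)$, so that $V(0)=e^{-D}$. For $|s|\le S$ we have $D(s^4+6s^2)\le\tau s^2/4$, and \eqref{eq:ugen} with $\ell=1$ gives $|V(s)|\le e^{-D+\tau s^2/4}$. Let $\zeta=1+is$. For $x\ge 0$,
\[
|1+x\zeta^2|\ge(1+x|\zeta|^2)\cos(\arg\zeta)\ge\frac{1+x}{|\zeta|},\qquad \frac{x^2}{1+x}\le2\delta(x).
\]
Consequently,
\[
\Big|\frac{V'(s)}{V(s)}\Big|=\Big|\sum_j\frac{2x_j^2\zeta^3}{1+x_j\zeta^2}\Big|\le4D(1+s^2)^2,
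\]
and so
\[
|u(s)-e^{-D}e^{-\tau s^2/2}|\le4De^{-D}|s|(1+s^2)^2e^{-\tau s^2/4},\qquad |s|\le S.
\]
The integral of the right hand side is at most $CDe^{-D}/\tau$. Let $Y_0=t(G-t)$, for which the function in \eqref{eq:u} equals $e^{-\tau s^2/2}$. If $H$ is real, $\widehat H$ is supported in $[-S,S]$ and $|\widehat H|\le2$, then \eqref{eq:fourier} gives
\begin{equation}\label{eq:compare}
\E e^YH(Y)\le e^{-D}\Big(\E e^{Y_0}H(Y_0)+\frac{CD}{t}Q(t)\Big).
\end{equation}
Note also that
\[
\E e^{Y_0}H(Y_0)=\frac{\phi(t)}t\int H(y)e^{-y^2/(2\tau)}\dd y.
\]

First take $H=F_S$. The difference of the two sides of \eqref{eq:GV} has integral $h/(1-e^{-h})-1\le h=8\pi\sqrt D/t$. Thus $|\widehat H|\le1+h\le2$ and $\E e^{Y_0}H(Y_0)\le(1+2h)Q(t)$. By \eqref{eq:compare},
\[
\frac{\p{X\ge t}}{Q(t)}\le e^{-D}\Big(1+\frac{C\sqrt D}{t}+\frac{CD}t\Big)\le\exp\Big(-\frac D2+\frac{C\sqrt D}t\Big)\le\exp\Big(\frac{C^2}{2t^2}\Big).
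\]
This proves the first assertion.

Now let $X$ be unimodal, so that $N(y)=\p{Y\ge y}$ is convex and nonincreasing on $[-1,1]$. By Theorem \ref{thm:main}, $N(-1)\le c_*Q(t-1/t)\le CQ(t)$. Hence $N(0)\le CQ(t)$, and $N(y)\ge N(0)-ay$ on $[-1,1]$ for some $0\le a\le CQ(t)$.

Fix an even Schwartz probability density $K$ with $\widehat K$ supported in $[-1,1]$. Put $K_S(y)=SK(Sy)$ and $H(y)=\int_0^\infty e^{-v}K_S(y-v)\dd v$, so that $\widehat H(s)=\widehat K(s/S)/(1+is)$. Since $K_S$ is even with second moment $C/S^2$,
\begin{align*}
\E e^YH(Y)=\int N(y)e^yK_S(y)\dd y&\ge\int_{-1}^1\big(N(0)\cosh y-ay\sinh y\big)K_S(y)\dd y\\
&\ge N(0)-CQ(t)/S^2.
\end{align*}
In the Gaussian case, the function
\[
e^y\,\p{Y_0\ge y}=\frac{\phi(t)}t\int_0^\infty e^{-v-(y+v)^2/(2\tau)}\dd v
\]
has second derivative bounded by $2Q(t)$ on $\R$. Therefore $\E e^{Y_0}H(Y_0)\le(1+C/S^2)Q(t)$. Since $S^{-2}=16D/\tau$, inequality \eqref{eq:compare} gives
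\[
\frac{\p{X\ge t}}{Q(t)}\le e^{-D}\Big(1+\frac{CD}t\Big)+\frac{CD}{\tau}\le e^{-D/2}+\frac{CD}\tau\le1.
\]
The last step holds for large $t$ because $1-e^{-D/2}\ge\frac13\min\{D,1\}$ and $D<\log(3t)$. \hfill$\square$

\section{Proofs of the auxiliary lemmas}

\subsection{Proof of Lemma \ref{lm:zero}}
Suppose that $p=\p{|X|\ge t}\ge T(t)$. Write $t^{-2}=\frac12(1-\eta)+\frac{25}{64}\eta$ with $0<\eta\le1$. The derivative of $T(t)$ with respect to the variable $t^{-2}$ is $c_*t^3\phi(t)$, which increases with $t$ for $t<\sqrt3$. So $T$ is concave in that variable, and \eqref{eq:Tvalues} gives $p\ge\frac12(1-\eta)+0.348\eta$.

The function $\cos\theta-1+\theta^2/2$ is nonnegative and increasing on $[0,\infty)$. Hence, for $\theta\ge0$,
\begin{equation}\label{eq:chf}
\E\cos\frac{\theta X}t\ge1-\frac{\theta^2}{2t^2}+p\Big(\cos\theta-1+\frac{\theta^2}2\Big)\ge(1-\eta)\frac{1+\cos\theta}2+\eta f(\theta),
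\end{equation}
where $f(\theta)=0.652+0.348\cos\theta-0.0213125\,\theta^2$.

We claim that $f>0$ on $[0,3\pi/2]$. It decreases on $[0,\pi]$. For $0\le\alpha\le\pi/2$, the bound $1-\cos\alpha\ge4\alpha^2/\pi^2$ gives
\[
f(\pi+\alpha)\ge0.093-0.134\alpha+0.119\alpha^2,
\]
and this quadratic has negative discriminant. This proves the claim.

Thus the characteristic function $e^{-b\xi^2}\prod(1-w_j\xi^2)$ has no zero in $[0,\xi_0]$, where $\xi_0=3\pi/(2t)$. All its factors are therefore positive at $\xi_0$, and its value there is at most $e^{-\xi_0^2/2}<0.02$. But by \eqref{eq:chf} this value is at least $\min\{\frac12,f(3\pi/2)\}>0.17$, a contradiction. \hfill$\square$

\subsection{Proof of Lemma \ref{lm:equal}}
Let $b_m=b+\sum_{j>m}w_j$. The polynomials $(1+b_mz^2/m)^m\prod_{j\le m}(1+w_jz^2)$ converge to $M$ locally uniformly. Comparing coefficients, we see that $\E g(X^2)$ is a limit of values of the functions
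\[
P(w)=\sum_k\gamma_k\,(2k)!\,e_k(w)
\]
on finite-dimensional simplices $\{w_j\ge0,\ \sum w_j=\frac12\}$. Here $e_k$ is the $k$th elementary symmetric polynomial.

On such a simplex, choose a maximiser of $P$ with the fewest nonzero coordinates. Suppose that two of these coordinates, $w_1$ and $w_2$, differ. As a function of them, $P$ has the form $A_0+A_1(w_1+w_2)+A_2w_1w_2$. If $A_2>0$, replacing both by their average increases $P$. If $A_2\le0$, replacing them by $w_1+w_2$ and $0$ gives a maximiser with fewer nonzero coordinates. Both are impossible.

So for some $n$ the maximiser has $n$ nonzero coordinates, all equal to $\frac1{2n}$. At this point
\[
(2k)!\,e_k=(2k)!\binom nk(2n)^{-k}=(2k-1)!!\prod_{j=0}^{k-1}\Big(1-\frac jn\Big),
\]
so the maximum equals $g^*(1/n)$. \hfill$\square$

\subsection{Proof of Lemma \ref{lm:poly}}
We use $g_1$ on $[t_-,t_+]=[1.6,1.87]$ and $g_2$ on $[t_-,t_+]=[1.87,2.05]$, where
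\begin{align*}
g_1(y)&=(y-0.4)^2\big((y-15.5)^2+6.75\big)\\
&=y^4-31.8y^3+271.96y^2-202.56y+39.52,\\
g_2(y)&=y(y-0.5)^2\big((y-11.4)^2+2.44\big)\\
&=y^5-23.8y^4+155.45y^3-138.1y^2+33.1y.
\end{align*}
Expanding gives
\begin{align*}
g_1^*(v)&=280.84-14.88v+201v^2-630v^3,\\
g_2^*(v)&=396.55-v\big(1036.95-10249.5v+32256v^2-22680v^3\big).
\end{align*}
The local maximum of $g_1^*$ is at $v=0.164..$ and equals $281.02..$. The cubic in the brackets is positive at $0$, at $1$ and at its local minimum $v=0.201..$, where it exceeds $95$. Hence, on $[0,1]$,
\[
g_1^*\le B_1:=281.1,\qquad g_2^*\le B_2:=396.55.
\]

Next,
\begin{align*}
g_1'(y)&=(y-0.4)(4y^2-93.8y+506.4),\\
g_2'(y)&=(y-0.5)(5y^3-92.7y^2+420y-66.2).
\end{align*}
On $[1,\infty)$ each $g_i$ therefore has exactly one interior local minimum. For $g_1$ it lies in $(15,15.1)$, where $g_1\ge14.6^2\cdot6.91>1446$. For $g_2$ it lies in $(11,11.05)$, where $g_2\ge11\cdot10.5^2\cdot2.5625>3100$. Evaluating $g_i$ at $t_\pm^2$ and using \eqref{eq:Tvalues}, we obtain the lower bounds in Table \ref{tab:poly}.

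\begin{table}[ht]
\caption{Lower bounds for the two polynomials.}\label{tab:poly}
\begin{tabular}{c|cc|cc}
$i$ & $g_i(t_-^2)$ & $T(t_-)\,g_i(t_-^2)$ & $\min_{y\ge t_+^2}g_i$ & $T(t_+)\min_{y\ge t_+^2}g_i$\\\hline
$1$ & $812$ & $282$ & $1446$ & $282$\\
$2$ & $2038$ & $398$ & $3100$ & $397$
\end{tabular}
\end{table}

The function $t\mapsto T(t)g_i(t^2)$ is log-concave on $[t_-,t_+]$. This is clear for $T$ and for the factors $t^2$ and $t^2-a=(t-\sqrt a)(t+\sqrt a)$. For the last factor, note that $\log((y-d)^2+c)$ is concave and decreasing for $y<d-\sqrt c$. By the table, $T(t)g_i(t^2)>B_i$ on all of $[t_-,t_+]$, and $T(t_+)g_i(y)>B_i$ for $y\ge t_+^2$. Since $T$ is decreasing, $T(t)g_i(y)>B_i$ whenever $t\in[t_-,t_+]$ and $y\ge t^2$. \hfill$\square$

\subsection{Proof of Lemma \ref{lm:u}}
By \eqref{eq:u}, $\log|u(s)|=-\tau s^2/2+\sum_j\rho_s(x_j)$, where
\[
\rho_s(x)=\tfrac12\log\big((1+x)^2-2s^2x(1-x)+s^4x^2\big)-(1-s^2)x.
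\]
Factoring out $(1+x)^2$ and using $\log(1+y)\le y$, we get
\[
\rho_s(x)\le-\delta(x)+s^2\frac{x^2(3+x)}{(1+x)^2}+s^4\frac{x^2}{2(1+x)^2}.
\]
Let
\[
d(x)=\ell^{-4}\delta(\ell^2x)=\int_0^x\frac{v\,\dd v}{1+\ell^2v}.
\]
For every $\ell\ge1$ we have $d(x)\le\delta(x)$. For $\ell^2\le\frac52$, Jensen's inequality with the weight $v\,\dd v$ gives $d(x)\ge3x^2/(6+10x)$. Since
\[
(3+x)(3+5x)\le9(1+x)^2,\qquad 3+5x\le3(1+x)^2,
\]
the coefficients of $s^2$ and $s^4$ above are at most $6d(x)$ and $d(x)$, respectively. Summing over $j$ proves \eqref{eq:ugen}.

The inequality $d\le\delta$ with $\ell=2$ gives $u(0)\le e^{-\Delta_2/16}$. As $\sum x_j\le\tau/2$, the other bounds in \eqref{eq:u012} follow once the three functions
\begin{align*}
f_0(x)&=\delta(x)-\delta(4x)/10+x/50,\\
f_1(x)&=0.386\,\delta(4x)-\tfrac12\log(1+4x^2),\\
f_2(x)&=2.66\,\delta(4x)-\tfrac12\log(1-6x+25x^2)-3x
\end{align*}
are shown to be nonnegative on $[0,\infty)$. Each vanishes at $0$. For $x>0$, its derivative has the sign of the quadratic in Table \ref{tab:f}, which has two positive roots. It thus suffices to evaluate $f_k$ at the larger root, and the table shows that the value is positive. \hfill$\square$

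\begin{table}[ht]
\caption{The local minima of $f_0,f_1,f_2$.}\label{tab:f}
\begin{tabular}{c|c|c|c}
$k$ & quadratic & larger root & $f_k$ at that root\\\hline
$0$ & $2.48x^2-0.5x+0.02$ & $0.146..$ & $>0.0002$\\
$1$ & $6.176x^2-4x+0.544$ & $0.453..$ & $>0.0006$\\
$2$ & $764x^2-358.36x+35.56$ & $0.326..$ & $>0.004$
\end{tabular}
\end{table}

\subsection{Proof of Lemma \ref{lm:F}}
The functions $4\sin^2(Sy/2)/(Sy)^2$ and $4\sin^2(Sy/2)/(S^2y)$ have Fourier transforms $h(1-|s|/S)_+$ and $-i(h/S)\operatorname{sgn}(s)\1_{\{|s|<S\}}$, the second in the $L^2$ sense. So $\widehat F_S$, which is continuous, vanishes outside $(-S,S)$. For $0\le s\le S$, put
\[
\omega=s/S,\qquad \theta=2\pi\omega,\qquad \beta=\frac r{S(1-r)}.
\]
Then
\[
\widehat F_S(s)=h\sum_{k\ge0}r^k\Big((1-\omega)e^{-ik\theta}-\frac iS(1-e^{-ik\theta})\Big)=h\,\frac{1-\omega-i\beta(1-e^{-i\theta})}{1-re^{-i\theta}}.
\]
With $q=\sin\pi\omega$, this gives
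\begin{equation}\label{eq:Fmod}
|\widehat F_S(s)|^2=h^2\,\frac{(1-\omega)^2+2\beta(1-\omega)\sin\theta+4\beta^2q^2}{(1-r)^2+4rq^2}.
\end{equation}
For $S=3$ we have $r=0.123144..$, and the three quantities in the lemma equal $0.38014..$, $0.44407..$ and $0.18814..$.

Let $S=2.3$, so that $r<0.0652$ and $\beta<0.031$. If $\omega\le\frac12$, the numerator in \eqref{eq:Fmod} is at most $(1-\omega)^2(1+4\beta q)^2$. By the Cauchy--Schwarz inequality,
\[
(1+4\beta q)^2\le\Big(1+\frac{4rq^2}{(1-r)^2}\Big)\Big(1+\frac{4r}{S^2}\Big).
\]
If $\omega\ge\frac12$, then $\sin\theta\le0$ and $q\le\pi(1-\omega)$, so the numerator is at most $(1-\omega)^2(1+4\pi^2\beta^2)$. Both $4r/S^2$ and $4\pi^2\beta^2$ are less than $0.05$. In either case, therefore,
\[
|\widehat F_S(s)|\le\frac{\sqrt{1.05}}{1-r}\,h(1-\omega)\le1.1\,h(1-\omega).
\]
Since $h/\pi=2/2.3$, this is the stated bound. \hfill$\square$

\subsection{Proof of Lemma \ref{lm:num}}
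We have
\[
Q(\sqrt\tau)=\int_0^\infty\frac{e^{-(\tau+v)/2}}{2\sqrt{2\pi(\tau+v)}}\,\dd v,
\]
and the integrand is log-convex in $\tau$. Hence $\Lambda$ is concave. Its derivative is $\phi(t)/(2tQ(t))$, and
\[
\Lambda(2.05^2)<2.747,\quad \Lambda'(2.05^2)<0.59,\quad \Lambda(9)<5.452,\quad 0.547<\Lambda'(9)<0.548.
\]
It follows that
\begin{align*}
\Lambda(\tau)&\le L_1(\tau):=0.59\tau+0.268 &&\text{for }\tau\ge2.05^2,\\
\Lambda(\tau)&\le L_2(\tau):=0.547\tau+0.529 &&\text{for }\tau\le9,
\end{align*}
and that $\Lambda(\tau)\le0.606\tau$ for $\tau\ge9$.

(a) Let $R_1=\tau/100-\Theta/10$, $R_2=-\Theta/16$ and
\[
\Phi_i(\tau,\Theta)=e^{L_i(\tau)-\tau/2}\big(0.3802e^{R_i}+0.4441e^{-\tau/2+0.386\Theta}+0.1882e^{-2\tau+2.66\Theta}\big).
\]
It suffices to show that $\Phi_i<1$ for $0\le\Theta\le L_i(\tau)$, with $i=1$ when $4.2025\le\tau\le6.25$ and $i=2$ when $6.25\le\tau\le9$. Each $\Phi_i$ is a positive combination of exponentials of affine functions, so it is convex, and each of the two regions is a trapezoid. Table \ref{tab:phi} gives upper bounds at the vertices.

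\begin{table}[ht]
\caption{Upper bounds for $\Phi_i$ at the vertices.}\label{tab:phi}
\begin{tabular}{c|cccc}
$(i,\tau)$ & $(1,4.2025)$ & $(1,6.25)$ & $(2,6.25)$ & $(2,9)$\\\hline
$\Theta=0$ & $0.861$ & $0.974$ & $0.911$ & $0.998$\\
$\Theta=L_i(\tau)$ & $0.995$ & $0.892$ & $0.939$ & $0.821$
\end{tabular}
\end{table}

(b) The left hand side is convex in $W$, so we only need to consider $W=0$ and $W=0.044\tau$. For $W=0$ it is at most
\[
\frac{2.2}{2.3}\Big(\frac{\sqrt{\pi/2}}t-\frac{1-e^{-2.3^2\tau/2}}{2.3\,\tau}\Big)\le\frac{1.2}t\Big(1-\frac1{3t}\Big)\le\frac{1.2}t\Big(1-\frac1{t^2}\Big).
\]
This is less than $c_*Q(t)e^{\tau/2}$, because $Q(t)\ge\phi(t)(t^{-1}-t^{-3})$ and $c_*/\sqrt{2\pi}>1.26$.

For $W=0.044\tau$ the exponent equals $-\tau\psi(s)$, where
\[
\psi(s)=0.044+0.236s^2-0.044s^4\ge0.044,\qquad 0\le s\le2.3.
\]
Since $\sup_{t\ge3}\frac t3e^{-0.044(t^2-9)}<1.013$, we have $te^{-\tau\psi}\le1.013\cdot3e^{-9\psi}$. The function $tQ(t)e^{t^2/2}$ is increasing, and $c_*Q(3)e^{9/2}>0.386$. Since $\frac{2.2}{2.3}\cdot1.013\cdot0.394<0.386$, it is enough to prove that
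\[
\int_0^{2.3}\Big(1-\frac s{2.3}\Big)e^{-9\psi(s)}\dd s<0.394.
\]
On $[0,1]$ we have $9\psi(s)\ge0.396+1.728s^2$, so this interval contributes at most
\[
e^{-0.396}\int_0^1\Big(1-\frac s{2.3}\Big)e^{-1.728s^2}\dd s<0.356.
\]
As $\psi$ is concave in $s^2$, the maximum of $e^{-9\psi}$ on any subinterval is attained at an endpoint. On the intervals
\[
[1,1.25],\qquad[1.25,1.95],\qquad[1.95,2.1],\qquad[2.1,2.3],
\]
this gives the bounds $0.128$, $0.065$, $0.128$ and $0.58$. The corresponding integrals of $1-s/2.3$ are less than $0.128$, $0.214$, $0.018$ and $0.009$. These four intervals thus contribute less than $0.038$, which completes the proof. \hfill$\square$

\section{Final remarks}

\begin{remark}
Theorem \ref{thm:main} does not follow from the moment inequalities of \cite{N75,HNT}. Let $X=\pm\sqrt3$ with probability $\frac16$ each, and $X=0$ otherwise. Then $\E X^2=1$, and the sequence $\E X^{2k}/\E G^{2k}$ is log-concave and bounded by $1$. However, $\p{X\ge\sqrt3}=\frac16>c_*Q(\sqrt3)=0.132..$.
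\end{remark}

\begin{remark}
Nonnegative external fields can be added in Corollary \ref{cor:ferro}. By Griffiths' ghost spin construction, as used in \cite{HNT}, the product of $X=\sum a_jX_j$ with an independent random sign is then of type $\sL$. Hence $\p{|X|\ge t}\le c_*\p{\|X\|_2|G|\ge t}$ for all $t>0$.
\end{remark}

\begin{remark}
Efron's motivation was hypothesis testing. If the probability generating function of a bounded integer-valued statistic has all its zeros on the unit circle, then the centred statistic is of type $\sL$. This is the case for the Mann--Whitney statistic and for Kendall's statistic under the null hypothesis, whose generating functions are a $q$-binomial coefficient and a $q$-factorial; see \cite{HZ} for more examples. By Theorem \ref{thm:main}, the exact $p$-value of any such test is at most $c_*$ times its normal approximation, for every sample size and at every level.
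\end{remark}

\begin{remark}
Theorem \ref{thm:main} applies to sums of uniforms, but it does not recover the smaller constant $1.345..$ of \cite{HTW}. It is natural to ask whether that constant is valid for all log-concave variables of type $\sL$. At variance one, the log-concavity argument of \cite{HTW} proves this for $t<\sqrt3$, and Theorem \ref{thm:far} proves it for large $t$. We leave the intermediate range open.
\end{remark}

\end{document}
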